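\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=0pt,topsep=2pt}
\newcommand{\RR}{\mathbb R}
\newcommand{\XS}{\mathsf X}
\newcommand{\XX}{\mathcal X}
\newcommand{\VV}{\mathcal V}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\sh}{\mathsf h}
\newcommand{\SL}{\mathsf S}
\newcommand{\DS}{\mathsf D}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
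\newcommand{\fre}{\widehat\partial}
\newcommand{\cla}{\partial_{\mathrm C}}
\newcommand{\cconv}{\overline{\operatorname{conv}}\,}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\sffamily Interchange Rules for Nonconvex Integral Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subgradients of a convex integral function are the selections of the
subdifferentials of its integrand. We determine what becomes of this rule when
convexity is dropped. On $L^p$ spaces over an atomless measure, $1<p<+\infty$,
the limiting subdifferential is shown to be the domain of an explicit convex
integral function, for every lower semicontinuous integrand with the usual lower
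bound. The Clarke subdifferential is also computed exactly, and we prove that no
pointwise rule can describe it. The interchange is then extended to spaces which
are not decomposable, such as gradient fields. As a result, the classical upper
estimate for the generalized gradient of $\int\varphi(\cdot,\nabla u)$ is always
an equality, and the Euler--Lagrange inclusion holds in all dimensions for
Lagrangians of $p$-growth which are only lower semicontinuous in the gradient.
\end{abstract}

\noindent\textbf{MSC:} 49J52, 49J53, 49K20, 46G12, 28B20

\section{Introduction}

We study the interchange of subdifferentiation and integration in the following
setting.

\begin{assumption}\label{a:1}\
\begin{enumerate}[label={\rm[\Alph*]}]
\item $\XS$ is a separable reflexive real Banach space whose norm is Fr\'echet
differentiable away from $0$.
\item $(\Omega,\FF,\mu)$ is a complete, $\sigma$-finite, atomless measure space
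with $\mu(\Omega)\neq0$.
\item $1<p<+\infty$, $q=p/(p-1)$, $\XX=L^p(\Omega;\XS)$, and
$\XX^*=L^q(\Omega;\XS^*)$.
\item $\varphi\colon\Omega\times\XS\to\left]-\infty,+\infty\right]$ is
$\FF\otimes\mathcal B_\XS$-measurable, each $\varphi_\omega=\varphi(\omega,\cdot)$
is lower semicontinuous, and there exist $0\leq a\in L^1(\Omega)$ and $c\geq0$
such that $\varphi_\omega(\sz)\geq-a(\omega)-c\|\sz\|^p$ for all $\omega$ and $\sz$.
\item $I_\varphi\colon z\mapsto\int_\Omega\varphi_\omega(z(\omega))\mu(d\omega)$
is finite at $x\in\XX$, and $x(\omega)\in\dom\varphi_\omega$ for every $\omega$.
\end{enumerate}
\end{assumption}

Smoothness of the norm and completeness of $\mu$ are normalizations, since
renorming $\XS$ \cite{DGZ} and completing $\mu$ change none of the
subdifferentials below. The lower bound in [D] makes $I_\varphi$ lower
semicontinuous on $\XX$.

When the functions $\varphi_\omega$ are convex, Rockafellar's theorem \cite{Roc}
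states that
\begin{equation}\label{e:roc}
y\in\partial I_\varphi(x)\quad\Leftrightarrow\quad
y(\omega)\in\partial\varphi_\omega(x(\omega))\ \ \mu\text{-a.e.}
\end{equation}
B\`ui and Combettes \cite{BC} derive this rule, together with those for
conjugates and recession functions, from a general principle for interchanging
infimization and integration over what they call compliant spaces. Two
restrictions remain in that theory. The subdifferential is that of convex
analysis, and the underlying space must allow functions to be cut along
measurable sets, which Sobolev spaces do not. Nonconvex versions of \eqref{e:roc}
have been sought since the early days of nonsmooth analysis
\cite{Chi,Cla83,CLSW,Evg2,Gin,GP}. For $p>1$, the exact formulas we know of
concern Lipschitzian or regular integrands, indicator functions
\cite{Evg1,MW18,MW19}, or specific models \cite{MW22}. On Sobolev spaces, the
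standard chain rule gives only an inclusion for nonregular integrands.

Our first result needs nothing beyond Assumption~\ref{a:1}. Let $\fre$,
$\partial$, and $\cla$ denote the Fr\'echet, limiting, and Clarke
subdifferentials (see Section~\ref{s:2}). For $\omega\in\Omega$ and $\delta>0$, set
$\SL(\omega)=\partial\varphi_\omega(x(\omega))$ and
\begin{equation}
\Delta_\omega(\sz)=\|\sz-x(\omega)\|+|\varphi_\omega(\sz)-\varphi_\omega(x(\omega))|,
\qquad
\DS_\delta(\omega)=\bigcup_{\Delta_\omega(\sz)\leq\delta}\fre\varphi_\omega(\sz).
\end{equation}
For $\lambda>0$ and $\sh\in\XS$, define
\begin{equation}\label{e:th}
\vartheta^{\delta,\lambda}_\omega(\sh)=\sup_{\sy\in\lambda\DS_\delta(\omega)}
\Big(\pair{\sh}{\sy}-\frac{\|\sy\|^q}{q}\Big),\qquad
\vartheta_\omega=\inf_{\delta>0}\vartheta_\omega^{\delta,1},\qquad
\kappa_\omega=\vartheta_\omega^*,
\end{equation}
and put $\varrho(\omega)=\sup_{\delta>0}\dist(0,\DS_\delta(\omega))$. If
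$\XS=\RR^N$, then $\varrho(\omega)=\dist(0,\SL(\omega))$ and
\begin{equation}\label{e:fin}
\kappa_\omega(\sy)=\frac1q\min\bigg\{\sum_{i=0}^N\alpha_i\|\sy_i\|^q\ \bigg|\
\sy_i\in\SL(\omega),\ \alpha_i\geq0,\ \sum_{i=0}^N\alpha_i=1,\
\sum_{i=0}^N\alpha_i\sy_i=\sy\bigg\},
\end{equation}
with $\min\varnothing=+\infty$. Thus $\kappa_\omega(\sy)$ is the least cost of
writing $\sy$ as an average of limiting subgradients.

\begin{theorem}[nonconvex interchange principle]\label{t:1}
Suppose that Assumption~\ref{a:1} holds. Then
\begin{equation}\label{e:main}
\partial I_\varphi(x)=\bigg\{y\in\XX^*\ \bigg|\
\int_\Omega\kappa_\omega(y(\omega))\,\mu(d\omega)<+\infty\bigg\}.
\end{equation}
This set is convex, and it is nonempty if and only if $\varrho\in L^q(\Omega)$.
\end{theorem}

The proof occupies Section~\ref{s:3}. Our second result, in Section~\ref{s:4}, is
an exact formula for $\cla I_\varphi(x)$. The Clarke version of \eqref{e:roc} is
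known for locally Lipschitzian integrands when $\cla I_\varphi(x)\neq\varnothing$
\cite{Evg2,Gin}. We show that it fails for a continuous integrand on $\RR^2$, and
that no other pointwise rule can replace it. The third result, in
Section~\ref{s:5}, removes the restriction on the space. Compliance is replaced
by a Lusin-type property that gradient fields enjoy, even though infimization and
integration cannot be interchanged over them. Section~\ref{s:6} draws two
consequences for the calculus of variations. Under the usual Lipschitz growth
condition, the function $u\mapsto\int_\Omega\varphi(\cdot,\nabla u)$ has limiting
and Clarke subdifferentials both \emph{equal} to
\begin{equation}
\big\{-\dive y\ \big|\ y\in L^q,\ y(\omega)\in\cla\varphi_\omega(\nabla u(\omega))
\text{ a.e.}\big\},
\end{equation}
with no regularity hypothesis. Moreover, the Euler--Lagrange inclusion for
multiple integrals of $p$-growth requires no continuity in the gradient variable.

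\section{Notation and background}\label{s:2}

\subsection{Measure theory}

We write $\varphi(z)$ for $\omega\mapsto\varphi_\omega(z(\omega))$, and likewise
for other integrands. The pointwise norm of a mapping $z$ is $|z|$, its norm in
$\XX$ or $\XX^*$ is $\|z\|$, and $h\cdot y$ is the function
$\omega\mapsto\pair{h(\omega)}{y(\omega)}$. Integrals are taken with respect to
$\mu$. We fix a measurable $\chi\colon\Omega\to\left]0,1\right]$ such that
$\int\chi\leq1$. If $\int_{E_k}\chi\to0$, then $\int_{E_k}g\to0$ for every
$g\in L^1(\Omega)$.

\begin{lemma}\label{l:m}
Suppose that Assumption~\ref{a:1}{\rm[A]--[C]} holds.
\begin{enumerate}
\item\label{l:mi} {\rm\cite[Theorems III.22 and III.23]{CV}} Let $\mathsf Z$ be
a Polish space and let $G\in\FF\otimes\mathcal B_{\mathsf Z}$. The projection of
$G$ onto $\Omega$ is in $\FF$, and $G$ contains the graph of a measurable mapping
defined on this projection.
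\item\label{l:mii} {\rm(Lyapunov)} If $F\in L^1(\Omega;\RR^m)$ and
$\alpha\in[0,1]$, there exists $A\in\FF$ such that $\int_AF=\alpha\int F$.
\item\label{l:miii} {\rm\cite[Theorems 4.4 and 6.5, Proposition 6.6]{BC}} Let
$\psi$ be a measurable integrand whose sections are a.e.\ proper, convex, and
lower semicontinuous, with $\dom I_\psi\neq\varnothing$. Then
$I_\psi^*=I_{\psi^*}$ on $\XX^*$. If also $\dom I_{\psi^*}\neq\varnothing$, then
$\rec I_\psi=I_{\rec\psi}$ and \eqref{e:roc} holds for $\psi$.
\end{enumerate}
\end{lemma}

Recall that the recession function $\rec f$ of a proper lower semicontinuous
convex function $f$ is the support function of $\dom f^*$.

\subsection{Subdifferentials}

Let $\mathsf Z$ be a reflexive Banach space, let
$f\colon\mathsf Z\to\left]-\infty,+\infty\right]$ be lower semicontinuous, and let
$z\in\dom f$. Then $y\in\fre f(z)$ means that
$f(z+h)\geq f(z)+\pair hy-o(\|h\|)$. We write $z_k\to_fz$ if $z_k\to z$ and
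$f(z_k)\to f(z)$. The limiting subdifferential $\partial f(z)$ consists of the
weak limits of sequences $y_k\in\fre f(z_k)$ with $z_k\to_fz$. The singular
subdifferential $\partial^\infty f(z)$ is the cone of weak limits of sequences
$\lambda_ky_k$, with $y_k$ as before and $0<\lambda_k\to0$. The Clarke
subdifferential satisfies \cite[Theorems 2.34, 2.38, and 3.57]{Mor}
\begin{equation}\label{e:cl}
\cla f(z)=\cconv\big(\partial f(z)+\partial^\infty f(z)\big).
\end{equation}
When it is nonempty, its support function is the Clarke--Rockafellar derivative
$f^\uparrow(z;\cdot)$. A vector $h$ is polar to a cone $K$ if $\pair hy\leq0$ for
every $y\in K$.

\begin{lemma}\label{l:v}
Let $f$ be proper and lower semicontinuous on a reflexive space, and let
$\varepsilon>0$.
\begin{enumerate}
\item\label{l:vi} {\rm\cite[Corollary 2.29]{Mor}} The graph of $\fre f$ is nonempty.
\item\label{l:vii} {\rm(Stegall; \cite[Section 6.3]{BZ})} If $f$ is bounded below
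on a closed ball which meets $\dom f$, then $f-\pair{\cdot}{y}$ attains its minimum
on that ball for some $y$ with $\|y\|\leq\varepsilon$.
\item\label{l:viii} {\rm\cite[Theorem 2.33]{Mor}} Let $g$ be convex and
Lipschitzian, and let $z\in\dom f$ be a local minimizer of $f+g$. Then there exist
$z_1$ and $z_2$ within $\varepsilon$ of $z$, $y_1\in\fre f(z_1)$, and
$y_2\in\partial g(z_2)$ such that $|f(z_1)-f(z)|\leq\varepsilon$ and
$\|y_1+y_2\|\leq\varepsilon$. Consequently, $0\in\partial f(z)+\partial g(z)$.
\end{enumerate}
\end{lemma}

\section{Proof of the interchange principle}\label{s:3}

Assumption~\ref{a:1} is in force in Sections~\ref{s:3} and \ref{s:4}, where we
write $I=I_\varphi$. We denote by $s_\omega$ the support function of
$\SL(\omega)$. By \eqref{e:th} and Young's inequality,
\begin{equation}\label{e:y}
\vartheta^{\delta,\lambda}_\omega(\sh)\leq\frac{\|\sh\|^p}{p}
\quad\text{and}\quad
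\kappa_\omega\geq-\vartheta_\omega(0)=\frac{\varrho(\omega)^q}{q}.
\end{equation}

\begin{lemma}\label{l:1}
Fix $\omega\in\Omega$ and omit it from the notation.
\begin{enumerate}
\item\label{l:1i} If $\sy_k\in\DS_{\delta_k}$, $\delta_k\to0$, and
$\sy_k\rightharpoonup\sy$, then $\kappa(\sy)\leq\limsup\|\sy_k\|^q/q$.
\item\label{l:1ii} If $\SL=\varnothing$, then $\vartheta\equiv-\infty$. Otherwise
$\vartheta$ is real-valued, convex, and continuous,
$\SL\subset\dom\kappa\subset\cconv\SL$, and $\rec\vartheta=s$.
\item\label{l:1iii} If $\XS=\RR^N$, then \eqref{e:fin} holds,
$\dom\kappa=\conv\SL$, and $\varrho=\dist(0,\SL)$.
\item\label{l:1iv} $\sh$ is polar to $\partial^\infty\varphi(x)$ if and only if
$\vartheta^{\delta,\lambda}(\sh)^+\to0$ as $(\delta,\lambda)\to(0,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:1i}: Each $\DS_\delta$ contains $\sy_k$ for $k$ large. Hence
$\vartheta(\sh)\geq\pair{\sh}{\sy}-\limsup\|\sy_k\|^q/q$ for every $\sh$.

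\ref{l:1ii}: Suppose that $\vartheta(\sh)>-\infty$, and take
$\sy_k\in\DS_{1/k}$ such that $\pair{\sh}{\sy_k}-\|\sy_k\|^q/q\to\vartheta(\sh)$.
This sequence is bounded, so a subsequence converges weakly to a point of $\SL$.
Therefore
\begin{equation}\label{e:up}
\vartheta(\sh)\leq\sup_{\sy\in\SL}\big(\pair{\sh}{\sy}-\|\sy\|^q/q\big)\leq s(\sh).
\end{equation}
This settles the case $\SL=\varnothing$ and shows that
$\dom\kappa\subset\cconv\SL$. If $\SL\neq\varnothing$, then \ref{l:1i} gives
$\SL\subset\dom\kappa$ and $\vartheta>-\infty$. The function $\vartheta$ is a
decreasing limit of convex functions and it is locally bounded above by
\eqref{e:y}. Hence it is convex and continuous, and $\rec\vartheta$ is the support
function of $\dom\kappa$, which is $s$.

\ref{l:1iii}: Weak and strong convergence now coincide, so the first inequality
in \eqref{e:up} is an equality. Thus $\kappa$ is the biconjugate of the function
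equal to $\|\cdot\|^q/q$ on the closed set $\SL$ and to $+\infty$ elsewhere. We
conclude by \cite[Proposition 2.31 and Corollary 3.47]{RW}.

\ref{l:1iv}: Suppose that $\vartheta^{\delta_k,\lambda_k}(\sh)>\varepsilon>0$ for
some $(\delta_k,\lambda_k)\to(0,0)$. Take $\sy_k\in\lambda_k\DS_{\delta_k}$ with
$\pair{\sh}{\sy_k}-\|\sy_k\|^q/q>\varepsilon$. This sequence is bounded, and the
weak limit $\sy$ of a subsequence is a singular subgradient with
$\pair{\sh}{\sy}\geq\varepsilon$. Conversely, suppose that
$\vartheta^{\delta,\lambda}(\sh)^+\to0$. Let $\sy$ be the weak limit of such a
sequence $\sy_k\in\lambda_k\DS_{\delta_k}$, and set $M=\sup\|\sy_k\|^q/q$. For
$t>0$ we have
$t\pair{\sh}{\sy_k}-t^qM\leq\vartheta^{\delta_k,t\lambda_k}(\sh)$. Hence
$\pair{\sh}{\sy}\leq t^{q-1}M$, and we let $t\downarrow0$.
\end{proof}

\begin{lemma}\label{l:2}
The set $\{(\omega,\sz,\sy)\mid\sy\in\fre\varphi_\omega(\sz)\}$ is measurable. So
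are the integrands $\vartheta$ and $\kappa$, and the functions
$\vartheta^{\delta,\lambda}(h)$ for $h\in\XX$.
\end{lemma}
\begin{proof}
By \cite[Theorem 4.4(i)(a)]{BC}, there are measurable mappings $(z_n,\xi_n)$ whose
values at each $\omega$ form a dense subset of the epigraph of $\varphi_\omega$.
Then $\sy\in\fre\varphi_\omega(\sz)$ if and only if $\varphi_\omega(\sz)<+\infty$
and, for every $i\geq1$, there exists $j\geq1$ such that, for every $n$,
\[
\|z_n(\omega)-\sz\|<1/j\quad\Rightarrow\quad
\xi_n(\omega)\geq\varphi_\omega(\sz)+\pair{z_n(\omega)-\sz}{\sy}-\|z_n(\omega)-\sz\|/i.
\]
This proves the first claim. The sets $[\vartheta^{\delta,\lambda}(h)>t]$ are
projections of measurable sets, so they lie in $\FF$ by
Lemma~\ref{l:m}\ref{l:mi}. Hence $\omega\mapsto\vartheta_\omega(\sh)$ is
measurable for every $\sh$. By Lemma~\ref{l:1}\ref{l:1ii}, $\vartheta$ is a
Carath\'eodory integrand over a measurable set and equals $-\infty$ elsewhere.
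Finally, the supremum defining $\kappa$ can be taken over a countable dense subset
of $\XS$.
\end{proof}

\begin{lemma}\label{l:3}
If $x_k\to_Ix$, then $\varphi(x_k)\to\varphi(x)$ in $L^1(\Omega)$.
\end{lemma}
\begin{proof}
Arguing by subsequences, we may assume that $x_k\to x$ a.e. Set
$g_k=\varphi(x_k)+a+c|x_k|^p\geq0$ and $g=\varphi(x)+a+c|x|^p$. Since
$\liminf g_k\geq g$ a.e., dominated convergence gives $\int(g-g_k)^+\to0$. Since
$\int g_k\to\int g$, it follows that $g_k\to g$ in $L^1$. Finally,
$|x_k|^p\to|x|^p$ in $L^1$.
\end{proof}

The next lemma compares Fr\'echet subgradients of $I$ with pointwise ones. Set
\begin{equation}
\GG=\big\{(z,y)\in\dom I\times\XX^*\ \big|\
y(\omega)\in\fre\varphi_\omega(z(\omega))\ \text{a.e.}\big\}.
\end{equation}

\begin{lemma}\label{l:4}
The set $\GG$ and the graph of $\fre I$ have the same closure for the distance
$\|z-z'\|+|I(z)-I(z')|+\|y-y'\|$. Hence either set can be used to define
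$\partial I(x)$ and $\partial^\infty I(x)$.
\end{lemma}
\begin{proof}
Let $y_0\in\fre I(z_0)$ and $\varepsilon>0$. Choose
$\rho\in\left]0,\varepsilon\right]$ such that
$I(z)\geq I(z_0)+\pair{z-z_0}{y_0}-\varepsilon\|z-z_0\|$ on the closed ball $B$ of
center $z_0$ and radius $\rho$, and set $r=3\varepsilon\rho^{1-p}$. By
Lemma~\ref{l:v}\ref{l:vii}, there exists $y_1$ with $\|y_1\|\leq\varepsilon$ such
that the integral function of
\[
\psi_\omega(\sz)=\varphi_\omega(\sz)+r\|\sz-z_0(\omega)\|^p
-\pair{\sz-z_0(\omega)}{y_0(\omega)+y_1(\omega)}
\]
attains its minimum over $B$ at some $z$. On the boundary of $B$ we have
$I_\psi\geq I_\psi(z_0)+\varepsilon\rho$, so $z$ is a local minimizer of $I_\psi$
on $\XX$. Moreover, $|I(z)-I(z_0)|\leq(\|y_0\|+\varepsilon)\rho$.

We claim that $z(\omega)$ minimizes $\psi_\omega$ for almost every $\omega$. If
not, Lemma~\ref{l:m}\ref{l:mi} yields a measurable $w$ with $\psi(w)<\psi(z)$ on a
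set of positive measure, on which we may assume $|w-z|$ bounded. As $\mu$ is
atomless, we can replace $z$ by $w$ on a subset of arbitrarily small positive
measure, which contradicts local minimality. Now let $j$ be the gradient of
$\|\cdot\|^p$ on $\XS$. It is continuous and $\|j(\sz)\|=p\|\sz\|^{p-1}$. Setting
$y=y_0+y_1-rj(z-z_0)$, we obtain $(z,y)\in\GG$ and
$\|y-y_0\|\leq(1+3p)\varepsilon$.

Conversely, let $(z,y)\in\GG$. For $n\geq1$, let $K_n(\omega)$ be the least
$K\geq0$ such that
\begin{equation}\label{e:K}
(\forall\sh\in\XS)\quad
\varphi_\omega(z(\omega)+\sh)-\varphi_\omega(z(\omega))-\pair{\sh}{y(\omega)}
\geq-\chi(\omega)\|\sh\|/n-K\|\sh\|^p.
\end{equation}
It is finite a.e.: use the definition of $\fre$ for small $\sh$, and
Assumption~\ref{a:1}[D] for the other $\sh$. It is measurable by
Lemma~\ref{l:m}\ref{l:mi}. Choose $t_{m,n}\in\RR$ with
$\int_{[K_n>t_{m,n}]}\chi\leq2^{-m-n}$, and set
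$A_m=\bigcap_{n\geq1}[K_n\leq t_{m,n}]$. Fix $\bar y\in\fre I(\bar z)$, by
Lemma~\ref{l:v}\ref{l:vi}, and let $(z_m,y_m)$ equal $(z,y)$ on $A_m$ and
$(\bar z,\bar y)$ elsewhere. Integrating \eqref{e:K} over $A_m$, and testing
$\bar y\in\fre I(\bar z)$ with $1_{\complement A_m}h$, we get for every $n$
\[
I(z_m+h)-I(z_m)-\pair h{y_m}\geq-\|h\|/n-t_{m,n}\|h\|^p-o(\|h\|).
\]
Thus $y_m\in\fre I(z_m)$. Since $\int_{\complement A_m}\chi\leq2^{-m}$, we have
$z_m\to_Iz$ and $y_m\to y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Let $y\in\partial I(x)$. By Lemma~\ref{l:4}, there exist $(x_k,y_k)\in\GG$ with
$x_k\to_Ix$ and $y_k\rightharpoonup y$. By Lemma~\ref{l:3}, we may assume that
$\Delta(x_k)\to0$ a.e. Set $M=\sup\|y_k\|^q/q$ and let $h\in\XX$. The functions
$h\cdot y_k-|y_k|^q/q$ are bounded above by $|h|^p/p$, and their upper limit is at
most $\vartheta(h)$ a.e. Fatou's lemma gives
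\begin{equation}
\pair hy-M\leq I_\vartheta(h).
\end{equation}
Taking $h=0$, we find that $\varrho\in L^q$, so $\vartheta_\omega$ is real-valued
for almost every $\omega$. By Lemma~\ref{l:m}\ref{l:miii},
$I_\kappa(y)=I_\vartheta^*(y)\leq M$. This proves the inclusion $\subset$ in
\eqref{e:main}.

From now on, suppose that $\varrho\in L^q$. By \eqref{e:y}, this holds whenever
$\dom I_\kappa\neq\varnothing$. For $h\in\XX$, the function $\vartheta(h)$ is
integrable, since $2\vartheta(0)-|h|^p/p\leq\vartheta(h)\leq|h|^p/p$ by convexity.
For $\varepsilon>0$, set
\begin{equation}
\mathcal Y_\varepsilon=\big\{w\ \big|\ (\exists\,z)\ (z,w)\in\GG\ \text{and}\
\Delta(z)\leq\varepsilon\chi\ \text{a.e.}\big\}.
\end{equation}
Any such $z$ satisfies $\|z-x\|\leq\varepsilon$ and $|I(z)-I(x)|\leq\varepsilon$.
Given $h\in\XX$ and $\eta>0$, Lemmas~\ref{l:2} and \ref{l:m}\ref{l:mi} provide
measurable $z$ and $w$ such that, a.e., $w\in\fre\varphi(z)$,
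$\Delta(z)\leq\varepsilon\chi$, and
$h\cdot w-|w|^q/q\geq\vartheta(h)-\eta\chi$. By Young's inequality, the last
condition forces $w\in\XX^*$. Therefore
\begin{equation}\label{e:sup}
(\forall h\in\XX)\quad
\sup_{w\in\mathcal Y_\varepsilon}\big(\pair hw-\|w\|^q/q\big)\geq I_\vartheta(h).
\end{equation}
With $h=0$, this yields a bounded sequence $w_k\in\mathcal Y_{1/k}$. Hence
$\partial I(x)\neq\varnothing$ by reflexivity and Lemma~\ref{l:4}.

Now let $y\in\XX^*$ with $M=I_\kappa(y)<+\infty$, so that
$I_\vartheta\geq\pair{\cdot}{y}-M$. Given $h_1,\ldots,h_m\in\XX$, consider
\[
C=\big\{\big((\pair{h_i}{w-y})_{1\leq i\leq m},t\big)\ \big|\
w\in\mathcal Y_\varepsilon,\ t\geq\|w\|^q/q\big\}\subset\RR^m\times\RR.
\]
The set $\mathcal Y_\varepsilon$ is stable under pasting along measurable sets, so
$C$ is convex by Lemma~\ref{l:m}\ref{l:mii}. Its closure is the epigraph of a
proper lower semicontinuous convex function $\pi\geq0$. Applying \eqref{e:sup} to
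the linear combinations of the $h_i$ gives $\pi^*\geq-M$. Hence
$\pi(0)=\pi^{**}(0)\leq M$, and
\begin{equation}\label{e:app}
(\exists\,w\in\mathcal Y_\varepsilon)\quad
\|w\|^q/q\leq M+\varepsilon\quad\text{and}\quad
\max_{1\leq i\leq m}|\pair{h_i}{w-y}|\leq\varepsilon.
\end{equation}
We construct $y_k\in\mathcal Y_{1/k}$ by induction. At step $k$, choose a sequence
$(h_{k,i})_{i\geq1}$ in the unit ball of $\XX$ which norms the span of
$y,y_1,\ldots,y_{k-1}$. Then obtain $y_k$ from \eqref{e:app}, with
$\varepsilon=1/k$ and the vectors $h_{l,i}$, $l,i\leq k$. The sequence $(y_k)$ is
bounded. If $y'$ is one of its weak cluster points, then $y'-y$ lies in the closed
span of $y,y_1,y_2,\ldots$ and annihilates all the $h_{l,i}$, which norm that
span. Thus $y'=y$, so $y_k\rightharpoonup y$ and $y\in\partial I(x)$ by
Lemma~\ref{l:4}. Convexity of $\partial I(x)$ follows from \eqref{e:main}.
\end{proof}

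\begin{example}\label{ex:1}
If $\varphi_\omega$ is convex, then \eqref{e:up} and Lemma~\ref{l:1}\ref{l:1i}
show that $\kappa_\omega=\|\cdot\|^q/q$ on $\SL(\omega)$ and $+\infty$ elsewhere.
Thus \eqref{e:main} reduces to \eqref{e:roc}. Now let
$\Omega=\left]0,1\right[$, $\XS=\RR$, $x=0$, and let $\beta\geq1$ be measurable.
\begin{enumerate}
\item If $\varphi_\omega(\sz)=\max\{\min\{\beta(\omega)\sz,0\},-1\}$, then
$\SL(\omega)=\{0,\beta(\omega)\}$ and
\[
\partial I(0)=\Big\{y\ \Big|\ 0\leq y\leq\beta\ \text{a.e. and}\
\int\beta^{q-1}y<+\infty\Big\}.
\]
When $\int\beta^{q-1}=+\infty$, this set lies strictly between the
$L^q$ selections of $\SL$ and those of $\conv\SL$.
\item If $\varphi_\omega(\sz)=\max\{-\beta(\omega)|\sz|,-1\}$ and
$\beta\notin L^q$, then $\partial I(0)=\cla I(0)=\varnothing$, although
$0\in\cla\varphi_\omega(0)$ for every $\omega$.
\end{enumerate}
\end{example}

\section{The Clarke subdifferential}\label{s:4}

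By \eqref{e:cl} and Lemma~\ref{l:1}\ref{l:1iv}, when $\SL(\omega)\neq\varnothing$,
the derivative $\varphi_\omega^\uparrow(x(\omega);\sh)$ equals $s_\omega(\sh)$ if
$\vartheta_\omega^{\delta,\lambda}(\sh)^+\to0$, and $+\infty$ otherwise. The
derivative of $I$ obeys the same formula, with convergence in mean in place of
pointwise convergence.

\begin{theorem}\label{t:2}
Suppose that Assumption~\ref{a:1} holds. Then $\cla I(x)\neq\varnothing$ if and
only if $\varrho\in L^q(\Omega)$. In that case, for every $h\in\XX$,
\begin{equation}
I^\uparrow(x;h)=
\begin{cases}
\int s(h),&\text{if}\ \int\vartheta^{\delta,\lambda}(h)^+\to0\ \text{as}\
(\delta,\lambda)\to(0,0);\\
+\infty,&\text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
The first claim follows from \eqref{e:cl} and Theorem~\ref{t:1}. Suppose that
$\varrho\in L^q$. By Lemmas~\ref{l:m}\ref{l:miii} and \ref{l:1}\ref{l:1ii}, the
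support function of $\partial I(x)=\dom I_\vartheta^*$ is $\rec I_\vartheta=I_s$.
In view of \eqref{e:cl}, it remains to show that $h$ is polar to
$\partial^\infty I(x)$ if and only if $\int\vartheta^{\delta,\lambda}(h)^+\to0$.

Suppose that this convergence holds, and let $y\in\partial^\infty I(x)$. Take
$(x_k,y_k)\in\GG$ and $0<\lambda_k\to0$ such that $\Delta(x_k)\to0$ a.e.\ and
$\lambda_ky_k\rightharpoonup y$. Set $M=\sup\|\lambda_ky_k\|^q/q$. For $t>0$ and
$\delta>0$,
\[
t\pair h{\lambda_ky_k}-t^qM\leq\int\vartheta^{\delta,t\lambda_k}(h)^+
+\frac1p\int_{[\Delta(x_k)>\delta]}|h|^p.
\]
Letting $k\to+\infty$ and then $\delta\downarrow0$ gives
$\pair hy\leq t^{q-1}M$. Hence $\pair hy\leq0$.

Conversely, suppose that
$\int\vartheta^{\delta_k,\lambda_k}(h)^+\geq2\varepsilon>0$ for some
$(\delta_k,\lambda_k)\to(0,0)$. Take $F\in\FF$ of finite measure with
$\int_{\complement F}|h|^p/p\leq\varepsilon$, and set
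$A_k=F\cap[\vartheta^{\delta_k,\lambda_k}(h)>0]$. On $A_k$, select measurable $x_k$
and $y_k\in\fre\varphi(x_k)$ such that $\Delta(x_k)\leq\delta_k$ and
\[
\lambda_kh\cdot y_k-|\lambda_ky_k|^q/q\geq\vartheta^{\delta_k,\lambda_k}(h)/2.
\]
Then $|\lambda_ky_k|^q\leq q^p|h|^p$ on $A_k$. Since
$\partial I(x)\neq\varnothing$, there exist $(\bar x_k,\bar y_k)\in\GG$ with
$\bar x_k\to_Ix$ and $(\bar y_k)$ bounded. Extend $(x_k,y_k)$ to $\complement A_k$
by $(\bar x_k,\bar y_k)$. Then $(x_k,y_k)\in\GG$, $x_k\to_Ix$ by Lemma~\ref{l:3},
$(\lambda_ky_k)$ is bounded, and
$\liminf\pair h{\lambda_ky_k}\geq\varepsilon/2$. The weak limit $y$ of a
subsequence lies in $\partial^\infty I(x)$ and satisfies $\pair hy>0$.
\end{proof}

\begin{corollary}\label{c:1}
Suppose that Assumption~\ref{a:1} holds, that $\varrho\in L^q(\Omega)$, and that
$\cla\varphi_\omega(x(\omega))=\cconv\SL(\omega)$ a.e. Then
\begin{equation}\label{e:cr}
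\cla I(x)=\big\{y\in\XX^*\ \big|\ y(\omega)\in\cla\varphi_\omega(x(\omega))\
\text{a.e.}\big\}.
\end{equation}
\end{corollary}
\begin{proof}
If $I_s(h)<+\infty$, then $h(\omega)$ is polar to
$\partial^\infty\varphi_\omega(x(\omega))$ a.e. By Lemma~\ref{l:1}\ref{l:1iv},
\eqref{e:y}, and dominated convergence,
$\int\vartheta^{\delta,\lambda}(h)^+\to0$. Thus $I^\uparrow(x;\cdot)=I_s$, and we
apply \eqref{e:roc} to the convex integrand $s$ at $0$.
\end{proof}

The condition $\cla\varphi_\omega(x(\omega))=\cconv\SL(\omega)$ holds if
$\varphi_\omega$ is Lipschitzian near $x(\omega)$, is convex, or is an indicator
function. It cannot be omitted.

\begin{example}[no pointwise rule exists]\label{ex:2}
Let $\Omega=\left]0,1\right[$, $\XS=\RR^2$, and $x=0$. Choose intervals
$(A_j)_{j\geq1}$ such that $\mu(A_j)\to0$ and every $\omega$ lies in infinitely
many of them. Let $\beta$ be a smooth function with compact support in the open
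disc of center $(1,0)$ and radius $1/2$, such that $\|\nabla\beta\|\leq1/4$ and
$\partial_2\beta(1,0)>0$. Set
\begin{equation}
\varphi_\omega(\sz)=-\sqrt{\sz_1^+}+\sum_{j\geq1}1_{A_j}(\omega)\,2^{-j}\beta(4^j\sz)
\quad\text{and}\quad\mathsf n=(-1/2,0)+\nabla\beta(1,0).
\end{equation}
Each $\varphi_\omega$ is continuous and Assumption~\ref{a:1} holds. We claim that
$\cla I(0)\neq\varnothing$ and that $\mathsf n\in\cla\varphi_\omega(0)$ for every
$\omega$, but that the constant function $\mathsf n$ is not in $\cla I(0)$.

The terms of the series have disjoint supports, and $\varphi_\omega$ is smooth off
the line $\sz_1=0$. On that line $\fre\varphi_\omega$ is empty, and to its left
$\nabla\varphi_\omega=0$. On the support of the $j$th term,
\begin{equation}\label{e:b}
\|\nabla\varphi_\omega\|\geq\big(1/\sqrt6-1/4\big)2^j\geq2^j/7
\quad\text{and}\quad|\partial_2\varphi_\omega|\leq2^j1_{A_j}(\omega).
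\end{equation}
At the other points with $\sz_1>0$, the gradient is $(-1/(2\sqrt{\sz_1}),0)$. Hence
$\SL(\omega)=\{0\}$ and $\varrho=0$. For $\omega\in A_j$ we have
$2^{-j}\nabla\varphi_\omega(4^{-j},0)=\mathsf n$. Therefore
$\mathsf n\in\partial^\infty\varphi_\omega(0)$, and so
$\mathsf n\in\cla\varphi_\omega(0)$.

Take $h\equiv(0,1)$ and $M=(q7^q)^{1/(q-1)}$. By \eqref{e:b}, the $j$th term
contributes to $\vartheta^{\delta,\lambda}(h)^+$ only if $4^{-j}\leq2\delta$ and
$\lambda2^j\leq M$, and it then contributes at most $\lambda2^j1_{A_j}$. Summing a
geometric series, we get
\[
\int\vartheta^{\delta,\lambda}(h)^+\leq2M\sup\big\{\mu(A_j)\mid4^{-j}\leq2\delta\big\}\to0.
\]
Theorem~\ref{t:2} gives $I^\uparrow(0;h)=0<\pair h{\mathsf n}$, which proves the
claim.

More is true. Suppose that some sets $\Gamma(\mathsf f,\sz)$, depending only on a
function $\mathsf f$ and a point $\sz$, described $\cla I_\varphi(x)$, whenever it
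is nonempty, as the $L^q$ selections of $\Gamma(\varphi_\omega,x(\omega))$. Fix
$\omega_0$ and consider the integrand $\mathsf f=\varphi_{\omega_0}$, which does
not depend on $\omega$. Applying Lemma~\ref{l:4} to constant pairs shows that
$0\in\partial I_{\mathsf f}(0)$ and $\mathsf n\in\partial^\infty I_{\mathsf f}(0)$.
Hence $\mathsf n\in\Gamma(\varphi_{\omega_0},0)$. As $\omega_0$ is arbitrary, we
would get $\mathsf n\in\cla I(0)$, a contradiction.
\end{example}

\begin{remark}
The closest earlier results are the following.
\begin{enumerate}
\item Mehlitz and Wachsmuth \cite{MW18,MW19} computed limiting normal cones to
decomposable sets, which corresponds to indicator integrands on $\RR^N$, and
showed that they need not be closed. The idea that weak sequential limits
convexify subject to a moment bound is found there. Theorem~\ref{t:1} treats
arbitrary integrands and infinite-dimensional $\XS$.
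\item For globally Lipschitzian integrands on $L^2$, the equality of the limiting
and Clarke subdifferentials is in \cite[Section 3.5]{CLSW}; see also
\cite{Gin,GP}. The passage from local minimizers to pointwise minimizers in
Lemma~\ref{l:4} is a classical device \cite{CLSW,IR}.
\item Formula \eqref{e:cr} is due to Giner \cite{Gin} for $\XS=\RR^N$ and to
Evgeniev \cite{Evg2} for reflexive $\XS$, in both cases for locally Lipschitzian
integrands and assuming that $\cla I(x)\neq\varnothing$. Indicator integrands are
treated in \cite{Evg1}. Theorem~\ref{t:2} decides when the subdifferential is
nonempty, and Example~\ref{ex:2} shows that these results do not extend to all
normal integrands. On the other hand, \cite{Evg1,Evg2} allow atoms and $p=1$,
which we do not.
\end{enumerate}
\end{remark}

\section{Interchange rules on corrective spaces}\label{s:5}

\subsection{Corrective spaces}

\begin{definition}[correctiveness]\label{d:1}
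A closed vector subspace $\VV$ of $\XX$ is \emph{corrective} if there exists $C>0$
such that, for every $z\in\XX$, every $0\leq g\in L^1(\Omega)$, and every
$\varepsilon\in\left]0,1\right]$, there exists $v\in\VV$ with
\begin{equation}
\int_{[v\neq z]}g\leq\varepsilon\int g\quad\text{and}\quad
\|v\|\leq C\varepsilon^{-1/q}\|z\|.
\end{equation}
\end{definition}

Our examples come from Alberti's Lusin-type theorem for gradients \cite{Alb}; see
\cite{DG,Fra} for other operators. Since we need a weighted form, we give a proof
along the same lines.

\begin{proposition}\label{p:1}
Let $\Omega\subset\RR^n$ be bounded and open, with Lebesgue measure, let
$\XS=\RR^N$, let $k\geq1$, and let
$\mathcal A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$, where
$A_\alpha\in\RR^{N\times m}$. Set
$\mathbb A(\mathsf n)=\sum\mathsf n^\alpha A_\alpha$ and suppose that the vectors
$\mathbb A(\mathsf n)\mathsf e$, with $\mathsf n\in\RR^n$ and $\mathsf e\in\RR^m$,
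span $\XS$. Then there exists $C>0$ such that, for all $z$, $g$, $\varepsilon$ as
in Definition~\ref{d:1} and every $\eta>0$, some $u\in W_0^{k,p}(\Omega;\RR^m)$
satisfies
\begin{equation}
\int_{[\mathcal Au\neq z]}g\leq\varepsilon\int g,\qquad
\|u\|_{W^{k,p}}\leq C\varepsilon^{-1/q}\|z\|,\qquad\|u\|_{W^{k-1,p}}\leq\eta.
\end{equation}
In particular, every closed subspace of $\XX$ which contains
$\mathcal A(W_0^{k,p})$ is corrective.
\end{proposition}
\begin{proof}
We may assume that $z\neq0$ and $\int g>0$. Fix a basis
$\mathsf b_i=\mathbb A(\mathsf n_i)\mathsf e_i$, $1\leq i\leq N$, of $\XS$. Set
$t=\varepsilon/(2N)$ and $T=[0,t]+\mathbb Z$. The function $1-t^{-1}1_T$ has mean
zero, so it is the $k$th derivative of a $1$-periodic function $H$, and
$\|H^{(k)}\|_{L^p(0,1)}\leq2t^{-1/q}$. Choose $\zeta_i\in C_c^\infty(\Omega)$ such
that $\tilde z=\sum\zeta_i\mathsf b_i$ satisfies
$\|\tilde z-z\|<\min\{\eta,\|z\|\}$. For $\nu\geq1$, define
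\[
u_\nu(\omega)=\nu^{-k}\sum_{i=1}^N\zeta_i(\omega)H(\nu\,\omega\cdot\mathsf n_i)\mathsf e_i
\quad\text{and}\quad
E_\nu=\bigcup_{i=1}^N\{\omega\in\Omega\mid\nu\,\omega\cdot\mathsf n_i\in T\}.
\]
By Leibniz's rule, $u_\nu\to0$ in $W^{k-1,p}$, and
$\mathcal Au_\nu=\tilde z+O(1/\nu)$ off $E_\nu$. By the Riemann--Lebesgue lemma for
periodic functions, $\limsup\int_{E_\nu}g\leq Nt\int g$ and
$\limsup\|u_\nu\|_{W^{k,p}}\leq C_0t^{-1/q}\|\tilde z\|$, where $C_0$ depends only
on $k$, $p$, and the vectors $\mathsf n_i,\mathsf e_i,\mathsf b_i$. Taking $\nu$
large, we obtain $u$ and $E$ such that, for a fixed constant $C_1$,
\begin{equation}\label{e:st}
\int_Eg\leq\varepsilon\int g,\quad
\|u\|_{W^{k,p}}\leq C_1\varepsilon^{-1/q}\|z\|,\quad
\|u\|_{W^{k-1,p}}\leq\eta,\quad
\|1_{\complement E}(z-\mathcal Au)\|\leq\eta.
\end{equation}
Now set $z_0=z$. For $j\geq0$, apply \eqref{e:st} to $z_j$, with
$2^{-j-1}\varepsilon$ and $\min\{2^{-j-1}\eta,4^{-j-1}\|z\|\}$ in place of
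$\varepsilon$ and $\eta$. This gives $u^j$ and $E^j$, and we set
$z_{j+1}=1_{\complement E^j}(z_j-\mathcal Au^j)$. Then $\|z_j\|\leq4^{-j}\|z\|$, so
$u=\sum u^j$ converges in $W_0^{k,p}$ and $\mathcal Au=z$ a.e.\ off $\bigcup E^j$.
The estimates hold with $C=4C_1$.
\end{proof}

Thus gradients, Hessians, symmetrized gradients and, for $n\geq2$, divergence-free
fields form corrective spaces. The rule for infimization fails over them. For
instance, if $\xi_0\neq0$ is constant, the infimum of $\int|\nabla u-\xi_0|^2$ over
$W_0^{1,2}$ is $|\xi_0|^2\mu(\Omega)$, whereas the pointwise infimum is $0$.

\subsection{The interchange theorem}

The exponent in Definition~\ref{d:1} makes the cost of a correction linear in the
size of the error, however irregular the integrand.

\begin{lemma}\label{l:5}
Let $\psi$ be a measurable integrand with
$|\psi_\omega(\sz)|\leq a'(\omega)+c'\|\sz\|^p$, where $a'\in L^1(\Omega)$. Let
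$z,e,v\in\XX$, set $g=a'+c'|z|^p$, and suppose that
\begin{equation}\label{e:cor}
\|e\|\leq d\leq1,\qquad\int_{[v\neq e]}g\leq d\int g,\qquad\|v\|\leq Cd^{1/p}.
\end{equation}
Then $I_\psi(z-e+v)\leq I_\psi(z)+Kd$, where $K=2^p\big(\int g+c'(C+1)^p\big)$. If
$\VV$ is corrective with constant $C$ and $\|e\|\leq d\leq1$, then \eqref{e:cor}
holds for some $v\in\VV$.
\end{lemma}
\begin{proof}
The function $\psi(z-e+v)-\psi(z)$ vanishes on $[v=e]$ and is at most
$2^p(g+c'|v-e|^p)$ elsewhere. Moreover, $\|v-e\|^p\leq(C+1)^pd$. For the last
claim, apply Definition~\ref{d:1} to $e$ with $\varepsilon=d$, or take $v=0$ if
$d=0$.
\end{proof}

\begin{theorem}\label{t:3}
Suppose that Assumption~\ref{a:1} holds, that
$|\varphi_\omega(\sz)|\leq a(\omega)+c\|\sz\|^p$, and that $\VV$ is corrective. Set
$J\colon\VV\to\RR\colon v\mapsto I_\varphi(x+v)$, and let $R\colon\XX^*\to\VV^*$
be the restriction operator.
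\begin{enumerate}
\item\label{t:3i} $R(\dom I_\kappa)\subset\partial J(0)$.
\item\label{t:3ii} If $0$ is a local minimizer of $J$, then
$0\in R(\dom I_\kappa)$.
\item\label{t:3iii} Suppose that, for some $b\in L^q(\Omega)$ and all
$\omega,\sz,\sz'$,
\begin{equation}\label{e:lip}
|\varphi_\omega(\sz)-\varphi_\omega(\sz')|\leq
\big(b(\omega)+c\|\sz\|^{p-1}+c\|\sz'\|^{p-1}\big)\|\sz-\sz'\|.
\end{equation}
Then $\partial J(0)=\cla J(0)=\big\{Ry\mid y\in\XX^*,\
y(\omega)\in\cla\varphi_\omega(x(\omega))\ \text{a.e.}\big\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We write $I=I_\varphi$. By Theorem~\ref{t:1}, $\dom I_\kappa=\partial I(x)$.

\ref{t:3i}: Let $y_k\in\fre I(x_k)$, with $x_k\to_Ix$ and $y_k\rightharpoonup y$.
Finitely many indices $k$ will be discarded without mention. Choose
$\rho_k\in\left]0,1/k\right]$ such that
\begin{equation}\label{e:f}
\|h\|\leq\rho_k\quad\Rightarrow\quad I(x_k+h)\geq I(x_k)+\pair h{y_k}-\|h\|/k.
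\end{equation}
We first find a point of $x+\VV$ which agrees with $x_k$ on most of $\Omega$ and
near which the rest of the integral cannot decrease quickly. Set $r=2^pc+1$ and
$\beta_k=2a+2^pc|x_k|^p+\chi$, and define
\[
\psi^k_\omega(\sz)=\varphi_\omega(\sz)-\varphi_\omega(x_k(\omega))
+r\|\sz-x_k(\omega)\|^p+\beta_k(\omega)1_{\{\sz\neq x_k(\omega)\}}.
\]
Then $\psi^k(x_k)=0$ and, by the growth condition,
\begin{equation}\label{e:low}
\psi^k_\omega(\sz)\geq\|\sz-x_k(\omega)\|^p+\chi(\omega)1_{\{\sz\neq x_k(\omega)\}}.
\end{equation}
The integrands $\psi^k$ satisfy the hypothesis of Lemma~\ref{l:5}, with $c'$ fixed
and $\int a'$ bounded in $k$. Set $m_k=\inf I_{\psi^k}(x+\VV)$. The lemma yields a
constant $K$, independent of $k$, such that
\begin{equation}\label{e:calm}
m_k\leq I_{\psi^k}(z)+K\|e\|\quad\text{if}\quad
\|z-x\|\leq3,\ \ \|e\|\leq1,\ \ \text{and}\ \ z-e\in x+\VV.
\end{equation}
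In particular, $0\leq m_k\leq K\|x_k-x\|\to0$. Set $\eta_k=\rho_k/(2k)$, take
$z_k\in x+\VV$ with $I_{\psi^k}(z_k)\leq m_k+\eta_k$, and set
$E_k=[z_k\neq x_k]$. By \eqref{e:low} and the definition of $\psi^k$,
\begin{equation}\label{e:zk}
z_k\to x,\qquad\int_{E_k}\chi\to0,\qquad I(z_k)\leq I(x_k)+m_k+\eta_k.
\end{equation}

Let $\|h\|\leq\rho_k$. Apply \eqref{e:calm} with $e=1_{E_k}h$ and $z=z_k+e$. This
gives
\[
\int_{E_k}\big(\psi^k(z_k+h)-\psi^k(z_k)\big)\geq-\eta_k-K\|1_{E_k}h\|.
\]
On $E_k$, the term $\beta_k$ is present in $\psi^k(z_k)$, so it cannot increase
when we pass to $\psi^k(z_k+h)$. Furthermore, $\|\cdot\|^p$ is Lipschitzian on
bounded subsets of $\XX$. Hence, with $K'=K+rp2^{p-1}$,
\[
\int_{E_k}\big(\varphi(z_k+h)-\varphi(z_k)\big)\geq-\eta_k-K'\|1_{E_k}h\|.
\]
Off $E_k$ we have $z_k=x_k$, and we use \eqref{e:f} with $1_{\complement E_k}h$.
Adding the two estimates, we obtain
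\begin{equation}
I(z_k+h)+g_k(h)\geq I(z_k)-\eta_k,\quad\text{where}\quad
g_k(h)=K'\|1_{E_k}h\|+\frac{\|h\|}{k}-\pair h{1_{\complement E_k}y_k}.
\end{equation}
We apply Ekeland's principle \cite[Section 2.1]{BZ} on the ball of radius $\rho_k$
in $\VV$. It gives $h_k\in\VV$ such that $\|h_k\|\leq\rho_k/2$,
$I(z_k+h_k)+g_k(h_k)\leq I(z_k)$, and $h_k$ is a local minimizer over $\VV$ of
\[
h\mapsto I(z_k+h)+g_k(h)+\|h-h_k\|/k.
\]
By Lemma~\ref{l:v}\ref{l:viii} and the convex sum and chain rules, there exist
$v_k\in\VV$, $\ell_k\in\fre J(v_k)$, and $w_k\in\XX^*$ with $\|w_k\|\leq K'$ such
that
\[
\|x+v_k-z_k-h_k\|\leq\frac1k,\quad
|J(v_k)-I(z_k+h_k)|\leq\frac1k,\quad
\big\|\ell_k-R(1_{\complement E_k}y_k+1_{E_k}w_k)\big\|\leq\frac3k.
\]
By \eqref{e:zk}, $v_k\to0$ and $\limsup J(v_k)\leq J(0)$. Since $J$ is lower
semicontinuous, $v_k\to_J0$. The sequence $(w_k-y_k)$ is bounded and
$\|1_{E_k}h\|\to0$ for every $h\in\XX$, so $1_{E_k}(w_k-y_k)\rightharpoonup0$. Thus
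$\ell_k\rightharpoonup Ry$ and $Ry\in\partial J(0)$.

\ref{t:3ii}: Let $z$ be close to $x$, let $u$ be a point of $\VV$ nearest to
$z-x$, and set $e=z-x-u$ and $d=\|e\|$. Take $v\in\VV$ as in Lemma~\ref{l:5}, with
$\psi=\varphi$. Since $\|u+v\|\leq2\|z-x\|+C\|z-x\|^{1/p}$ is small, we get
\[
I(x)\leq I(x+u+v)\leq I(z)+K\dist(z-x,\VV),
\]
with $K$ independent of $z$. Every subgradient of $\dist(\cdot,\VV)$ annihilates
$\VV$. Hence Lemma~\ref{l:v}\ref{l:viii} yields $y\in\partial I(x)$ with $Ry=0$.

\ref{t:3iii}: Set $l=b+2c|x|^{p-1}\in L^q$. Each $\varphi_\omega$ is locally
Lipschitzian, so $\cla\varphi_\omega(x(\omega))=\cconv\SL(\omega)$. By
\eqref{e:lip} and Lemma~\ref{l:1}\ref{l:1i}, $\kappa_\omega\leq l(\omega)^q/q$ on
$\SL(\omega)$. As $\kappa_\omega$ is convex and lower semicontinuous, the same
bound holds on $\cconv\SL(\omega)$. Theorem~\ref{t:1} and
Lemma~\ref{l:1}\ref{l:1ii} now show that $\partial I(x)$ is the set of selections
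of $\cla\varphi(x)$, which is bounded, closed, and convex. Since $I$ is
Lipschitzian near $x$, this set is also $\cla I(x)$. By \ref{t:3i} and the chain
rule \cite[Theorem 2.3.10]{Cla83},
\[
R(\partial I(x))\subset\partial J(0)\subset\cla J(0)\subset R(\cla I(x))=R(\partial I(x)).\qedhere
\]
\end{proof}

\begin{remark}
The inclusion in Theorem~\ref{t:3}\ref{t:3i} is opposite to the one given by the
usual chain rule, and it requires a hypothesis on $\VV$. For example, let $\VV$
consist of the constants on $\left]-1,1\right[$, let $x=0$, and let
$\varphi_\omega(\sz)=\operatorname{sign}(\omega)|\sz|$. Then $J=0$, whereas
$R(\dom I_\kappa)$ is a nontrivial interval.
\end{remark}

\section{Variational integrals}\label{s:6}

In this section, $\Omega$ is a bounded open subset of $\RR^n$ with Lebesgue
measure.

\begin{corollary}\label{c:2}
Let $\mathcal A$ be as in Proposition~\ref{p:1}, and suppose that
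$\|\mathcal A\cdot\|$ is an equivalent norm on $W_0^{k,p}(\Omega;\RR^m)$, as is the
case for $\nabla^k$ and for the symmetrized gradient. Let $\varphi$ be a measurable
integrand which satisfies \eqref{e:lip} and $\varphi(0)\in L^1(\Omega)$. Let
$u\in W^{k,p}(\Omega;\RR^m)$ and define
$J\colon W_0^{k,p}\to\RR\colon w\mapsto\int\varphi(\mathcal A(u+w))$. Then
\begin{equation}
\partial J(0)=\cla J(0)=\big\{\mathcal A^*y\ \big|\ y\in L^q(\Omega;\RR^N),\
y(\omega)\in\cla\varphi_\omega(\mathcal Au(\omega))\ \text{a.e.}\big\}.
\end{equation}
\end{corollary}
\begin{proof}
The growth condition follows from \eqref{e:lip} and Young's inequality. The
operator $\mathcal A$ is an isomorphism onto the closed space
$\VV=\mathcal A(W_0^{k,p})$, which is corrective by Proposition~\ref{p:1}. Apply
Theorem~\ref{t:3}\ref{t:3iii} with $x=\mathcal Au$.
\end{proof}

\begin{theorem}[Euler--Lagrange inclusion]\label{t:4}
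Let $\varphi\colon\Omega\times(\RR^m\times\RR^{m\times n})\to\RR$ be measurable,
with lower semicontinuous sections $\varphi_\omega$. Suppose that there exist
$a\in L^1(\Omega)$, $b\in L^q(\Omega)$, and $c\geq0$ such that, for all arguments,
\begin{align}
|\varphi_\omega(\mathsf s,\xi)|&\leq a(\omega)+c\big(\|\mathsf s\|^p+\|\xi\|^p\big),\\
|\varphi_\omega(\mathsf s,\xi)-\varphi_\omega(\mathsf s',\xi)|&\leq
\big(b(\omega)+c(\|\mathsf s\|+\|\mathsf s'\|+\|\xi\|)^{p-1}\big)\|\mathsf s-\mathsf s'\|.
\label{e:ls}
\end{align}
Let $u\in W^{1,p}(\Omega;\RR^m)$ be a local minimizer of
$w\mapsto\int\varphi(w,\nabla w)$ over $u+W_0^{1,p}$, for the $W^{1,p}$ norm. Then
there exists $y\in L^q(\Omega;\RR^{m\times n})$ such that
$\dive y\in L^q(\Omega;\RR^m)$ and
\begin{equation}
\big(\dive y(\omega),y(\omega)\big)\in
\conv\partial\varphi_\omega\big(u(\omega),\nabla u(\omega)\big)\quad\text{a.e.}
\end{equation}
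Moreover, $\omega\mapsto\dist(0,\partial\varphi_\omega(u(\omega),\nabla u(\omega)))$
is in $L^q(\Omega)$.
\end{theorem}
\begin{proof}
Assumption~\ref{a:1} holds with $\XS=\RR^m\times\RR^{m\times n}$ and
$x=(u,\nabla u)$. Let $\mathcal W$ be the closed subspace
$\{(w,\nabla w)\mid w\in W_0^{1,p}\}$ of $\XX$. Take $z=(z_1,z_2)\in\XX$ close to
$x$, and let $(w,\nabla w)$ be a point of $\mathcal W$ nearest to $z-x$, at
distance $d$. Set
\[
\psi_\omega=\varphi_\omega(z_1(\omega),\cdot),\qquad e=z_2-\nabla(u+w),\qquad
g=a+c|z_1|^p+c|z_2|^p.
\]
If $d>0$, Proposition~\ref{p:1} with $\mathcal A=\nabla$ and
$\varepsilon=\eta=d$ provides $w'\in W_0^{1,p}$ such that $\|w'\|_{L^p}\leq d$ and
$v=\nabla w'$ satisfies \eqref{e:cor}. If $d=0$, take $w'=0$. Put $u'=u+w+w'$. By
Lemma~\ref{l:5},
\[
\int\varphi(z_1,\nabla u')\leq I_\varphi(z)+Kd.
\]
Since $\|z_1-u'\|_{L^p}\leq2d$, condition \eqref{e:ls} and H\"older's inequality
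yield $\int\varphi(u',\nabla u')\leq I_\varphi(z)+K'd$. The constants $K$ and $K'$
are uniform for $z$ near $x$, and $u'\to u$ in $W^{1,p}$ as $z\to x$. Hence, for
$z$ near $x$,
\[
I_\varphi(x)\leq I_\varphi(z)+K'\dist(z-x,\mathcal W).
\]
By Lemma~\ref{l:v}\ref{l:viii}, some $(y_0,y)\in\partial I_\varphi(x)$ annihilates
$\mathcal W$, which means that $y_0=\dive y$. The conclusions follow from
Theorem~\ref{t:1} and Lemma~\ref{l:1}\ref{l:1iii}.
\end{proof}

\begin{remark}
We close with the relation to earlier work and the limits of these results.
\begin{enumerate}
\item In Corollary~\ref{c:2}, the inclusion of $\cla J(0)$ in the right-hand side,
and equality for regular integrands, follow from
\cite[Theorems 2.3.10 and 2.7.5]{Cla83}. We know of no earlier equality for
nonregular integrands in several variables. The corollary also shows that the
limiting subdifferential of such a variational integral is never smaller than the
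Clarke subdifferential.
\item Clarke \cite{Cla77} obtained an Euler--Lagrange inclusion for multiple
integrals whose Lagrangian is locally Lipschitzian in $(\mathsf s,\xi)$. For
$n=1$, non-Lipschitzian Lagrangians are treated, with finer conclusions, in
\cite{Cla05,IR}. Theorem~\ref{t:4} allows arbitrary $n$ and $m$ and jump
discontinuities in $\xi$, and it assumes no form of convexity.
\item The proofs of Theorems~\ref{t:3}\ref{t:3ii} and \ref{t:4} use exact
penalization in the manner of \cite{Cla83}. For gradients and continuous
integrands, Lemma~\ref{l:5} is closely related to the Lipschitz continuity of
quasiconvex envelopes \cite{Dac}.
\item Sections~\ref{s:5} and \ref{s:6} need the upper growth bound, so they do not
cover pointwise constraints on the gradient. We also do not claim an exact
subdifferential formula for Lagrangians which depend nonsmoothly on $u$ itself.
\end{enumerate}
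\end{remark}

\end{document}
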